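\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}

\title[Global invariant manifolds with nonlinear noise]{Global invariant manifolds for stochastic partial differential equations with nonlinear noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 37L25, 37L55}
\keywords{Invariant manifolds, inertial manifolds, multiplicative space-time white noise, gap condition, sign changes}

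\begin{document}

\begin{abstract}
Duan, Lu and Schmalfu{\ss} constructed global invariant manifolds for evolution equations with the linear noise $u\circ dB$ under a strict gap condition. We show that their condition may be relaxed to the non-strict inequality, which is the exact range. We then turn to nonlinear noise. A scalar parabolic equation on an interval keeps a global, exponentially attracting invariant manifold of every sufficiently large dimension when an arbitrary bounded Lipschitz noise term $g(x,u)\,dW$ is added. The noise need not be small, it may be white in space and time, and no stochastic flow is used. Finally we show that for general, nonlocal noise no gap condition is sufficient.
\end{abstract}

\maketitle

\section{Introduction}

A global invariant manifold expresses the fast variables of an evolution equation as a function of the slow ones. We ask how small the spectral gap, and how general the noise, may be if a stochastic partial differential equation is to have such a manifold.

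For deterministic equations the classical constructions are the graph transform of Hadamard and the integral equation of Liapunov and Perron. Both need a spectral gap that is large compared with the Lipschitz constant of the nonlinearity. Sharp constants were found by Miklav\v{c}i\v{c} \cite{Mik} and Romanov \cite{Rom} in Hilbert spaces and by Latushkin and Layton \cite{LL} in Banach spaces. Czaja, Kalita and Oliveira-Sousa \cite{CKO} give a recent unified treatment. These gap conditions are strict inequalities. In one space dimension, Sturm's theorem on sign changes is a second source of invariant graphs; see Brunovsk\'y \cite{Bru}, Chen, Chen and Hale \cite{CCH}, and Chow, Lu and Mallet-Paret \cite{CLM}.

For stochastic equations our starting point is the theorem of Duan, Lu and Schmalfu{\ss} \cite{DLS} on
\begin{equation}\label{lin}
d\phi=(A\phi+F(\phi))\,dt+\nu\phi\circ dB .
\end{equation}
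It gives a global Lipschitz invariant manifold if $\hat\lambda-\check\lambda>4L$. Here $\hat\lambda,\check\lambda$ are the exponents of a dichotomy with bound $M=1$, and $L$ is the Lipschitz constant of the two components of $F$. Smoothness is studied in \cite{DLS2}, and additive noise in \cite{BF}. In these papers a change of variables removes the stochastic integral.

For nonlinear noise no such device is available in general, and even the existence of a stochastic flow is a difficult problem; see \cite{EW}. Two kinds of results are known. For smooth coefficients, rough paths and regularity structures give \emph{local} manifolds near a stationary solution \cite{GR,Gha}. Backward stochastic equations give \emph{mean-square} manifolds \cite{DD,Wang,LZH}. These are graphs in a space of random variables, rather than subsets of the state space attached to a noise path. We know of no earlier construction of a global pathwise manifold for general Lipschitz noise $g(x,u)\,dW$.

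We prove three results. First, \eqref{lin} has a Lipschitz invariant manifold whenever $\hat\lambda-\check\lambda\ge 4ML$ (Theorem \ref{critical}). For $M=1$ this adds the critical case to \cite{DLS}, and no smaller gap will do.

Our main result, Theorem \ref{main}, concerns
\begin{equation}\label{spde}
du=(u_{xx}+f(x,u))\,dt+\nu u\circ dB+g(x,u)\,R\,dW,\qquad u(t,0)=u(t,\pi)=0.
\end{equation}
Here $W$ is a cylindrical Wiener process and $R$ is a bounded operator, so that $R=I$ gives space-time white noise. The functions $f,g$ are Lipschitz in $u$, and $g$ is bounded. For $g=0$ and $f(x,0)=0$ this is the model example of \eqref{lin}. We show that for every large $n$, equation \eqref{spde} has an exponentially attracting invariant manifold which is a graph over the first $n$ Fourier modes. The coefficients need be neither small nor smooth.

Third, the natural abstract version of this statement is false. There is an arbitrarily small, smooth, nonlocal noise for which the heat equation has no invariant graph over the first $n$ modes for any $n\ge2$, although its gaps tend to infinity (Theorem \ref{counter}).

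The proof of the main theorem follows only countably many solutions, so it needs no cocycle. Pointwise noise creates no sign changes in the difference of two solutions, and therefore the image of a suitable graph does not fold. Convergence of these images comes from the contraction of $(n+1)$-dimensional volumes. We show that this contraction fails with probability at most $Ce^{-\kappa n^3T}$ in time $T$, where $\kappa$ is as large as we please. This is enough to control all solutions in a net of $e^{O(n^3T)}$ initial values.

Several ingredients are borrowed. Total positivity and its consequences for eigenvectors are classical \cite{KM,Kar}; for the linear stochastic heat equation see \cite{OW,LW}. Volume contraction is familiar from dimension estimates for attractors \cite{CFT}. The splitting scheme in the Appendix is of the type used in \cite{BCU}.

Section \ref{s2} fixes the setting and Section \ref{s3} treats the critical gap. Section \ref{s4} studies sign changes under random linear equations, and Section \ref{s5} proves the contraction estimate. The main theorem and the counterexample are in Section \ref{s6}.

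\section{Stochastic evolution equations}\label{s2}

Let $B$ be a two-sided real Brownian motion and $W$ an independent two-sided cylindrical Wiener process on $L^2(0,\pi)$. We realize them on their canonical space $(\Omega,\cF,\PP)$ with the Wiener shift $\theta_t$. Let $\cF_t$ be the completed $\sigma$-algebra generated by the increments in $(-\infty,t]$. Solutions are always mild solutions \cite{DZ}.

\begin{definition}\label{def}
Consider a well-posed stochastic equation on $H=H^+\oplus H^-$. Let $\gamma:\Omega\times H^+\to H^-$ be $\cF_0$-measurable in the first variable and continuous in the second. Its graph $\cM(\omega)$ is an \emph{invariant manifold over $H^+$} if the following holds. Whenever a solution $u$ has an $\cF_0$-measurable initial value $u(0)\in\cM(\omega)$, then $u(t)\in\cM(\theta_t\omega)$ almost surely, for each $t\ge0$.
\end{definition}

For \eqref{lin} we use the hypotheses of \cite{DLS}. The operator $A$ generates a $C_0$-semigroup $S(t)$ on a separable Banach space $H$. It commutes with complementary projections $\pi^\pm$ with ranges $H^\pm$, it is invertible on $H^+$, and
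\[
\|S(t)\pi^+\|\le Me^{\hat\lambda t}\quad(t\le0),\qquad
\|S(t)\pi^-\|\le Me^{\check\lambda t}\quad(t\ge0).
\]
Moreover $F(0)=0$ and $\|\pi^\pm(F(x)-F(x'))\|\le L\|x-x'\|$ with $L>0$. The substitution $y=e^{-\nu B(t)}\phi$ gives
\begin{equation}\label{ref}
y'=Ay+F(t,y),\qquad F(t,y)=e^{-\nu B(t)}F(e^{\nu B(t)}y),
\end{equation}
with the same constant $L$. This defines the cocycle $\phi(t,\omega,\cdot)$ of \eqref{lin} for every $\omega$.

For \eqref{spde} we assume that $\|R\|\le1$, that $f,g$ are Borel functions which are $L$-Lipschitz in $u$, and that $f(\cdot,0)$ and $g$ are bounded. Here $H=L^2(0,\pi)$ and $A=\partial_x^2$, with eigenfunctions $e_k=\sqrt{2/\pi}\sin kx$. The space $H^\alpha$ has the norm $\|v\|_\alpha^2=\sum k^{2\alpha}\langle v,e_k\rangle^2$. Let $P$ be the orthogonal projection onto $H^+=H_n=\operatorname{span}(e_1,\dots,e_n)$.

We write $\cL$ and $\cL_2$ for bounded and Hilbert--Schmidt operators, and $[v]$ for multiplication by $v$. Since $|e_k|\le1$, for $0\le\alpha\le1/4$ we have
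\begin{equation}\label{hs}
\|S(t)[v]\|^2_{\cL_2(H,H^\alpha)}\le\|v\|^2\sum_k k^{2\alpha}e^{-2k^2t}\le Ct^{-1/2-\alpha}e^{-t}\|v\|^2 .
\end{equation}
For $\alpha=0$ the sum equals $\|S(t)\|_{\cL_2}^2$ and is at most $t^{-1/2}$. By \eqref{hs} and Picard iteration, \eqref{spde} is well posed in $H$.

Put $F(u)=f(\cdot,u)-f(\cdot,0)$. Multiplication by $e^{-\nu B(t)}$ turns \eqref{spde} into
\begin{equation}\label{conj}
du=\big(Au+F(t,u)+e^{-\nu B(t)}f(\cdot,0)\big)dt+e^{-\nu B(t)}\big[g(\cdot,e^{\nu B(t)}u)\big]R\,dW .
\end{equation}
Values at time $0$ are unchanged. By independence, $W$ is also a Wiener process for the filtration $\cG_t=\cF_t\vee\sigma(B)$. We solve \eqref{conj} in this filtration. \emph{In statements about \eqref{conj}, probabilities and moments are conditional on $B$.}

The constants $C_0,\dots,C_3$ depend only on $L$. The constants $C,c>0$ may depend on $n$ and on the coefficients, but not on times, on the path $B$, or on the solutions considered.

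\section{The critical gap}\label{s3}

At the critical gap the Liapunov--Perron map is no longer a strict contraction. We replace the contraction principle by the classical method of majorants.

\begin{theorem}\label{critical}
Suppose that $\hat\lambda-\check\lambda\ge4ML$, and put $\eta=(\hat\lambda+\check\lambda)/2$. For every $\omega$ and $p\in H^+$, equation \eqref{ref} has exactly one solution $y(\cdot;p)$ on $(-\infty,0]$ such that $\pi^+y(0;p)=p$ and $e^{-\eta t}y(t;p)$ is bounded. Moreover:
\begin{itemize}
\item[(a)] $\|y(t;p)-y(t;p')\|\le2Me^{\eta t}\|p-p'\|$ for $t\le0$.
\item[(b)] The set $\cM_0(\omega)=\{y(0;p):p\in H^+\}$ is the graph of an $M$-Lipschitz map, which is $\cF_0$-measurable in $\omega$. For all $\omega$ and $t\ge0$ we have $\phi(t,\omega,\cM_0(\omega))=\cM_0(\theta_t\omega)$.
\item[(c)] Each point of $\cM_0(\omega)$ is a limit, as $T\to\infty$, of points of $\phi(T,\theta_{-T}\omega,H^+)$.
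\end{itemize}
\end{theorem}

\begin{proof}
Multiplying $y$ by $e^{-\eta t}$, we may assume that $\hat\lambda=-\check\lambda=\sigma\ge2ML$. For bounded functions on $(-\infty,0]$ put
\[
\cK m(t)=\frac\sigma2\int_{-\infty}^0e^{-\sigma|t-r|}m(r)\,dr .
\]
Then $\cK1=1-\frac12e^{\sigma t}$, so $\cK^k1$ decreases to a function $h=\cK h$. Since $(\cK h)''=\sigma^2(\cK h-h)=0$ and $h$ is bounded, $h$ is constant. As $\cK1\ne1$, we get $h=0$. The convergence is locally uniform by Dini's theorem. Also $\sum_{k<N}\cK^ke^{\sigma\cdot}=2(1-\cK^N1)$. Iteration now shows that for bounded $m\ge0$ and $a\ge0$,
\begin{equation}\label{maj}
m\le ae^{\sigma\cdot}+\cK m\quad\Longrightarrow\quad m\le2a .
\end{equation}

For $0<T\le\infty$ consider the equation
\begin{equation}\label{LP}
y(t)=S(t)p-\int_t^0S(t-r)\pi^+F(r,y(r))\,dr+\int_{-T}^tS(t-r)\pi^-F(r,y(r))\,dr
\end{equation}
for $-T\le t\le 0$, and set $y=0$ before $-T$. For $T=\infty$, variation of constants shows that its bounded solutions are the bounded solutions of \eqref{ref} with $\pi^+y(0)=p$. For finite $T$, its solutions solve \eqref{ref} and have $y(-T)\in H^+$.

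The Picard iterates starting from $0$ satisfy $\|y_{k+1}-y_k\|\le M\|p\|\cK^ke^{\sigma\cdot}$. Hence they converge locally uniformly to a solution $y^T$ bounded by $2M\|p\|$. This also gives measurability. Applying \eqref{maj} to the difference of two bounded solutions gives uniqueness and (a). It follows that
\[
\|\pi^-(y(0;p)-y(0;p'))\|\le ML\sigma^{-1}\cdot2M\|p-p'\|\le M\|p-p'\| .
\]
Thus $\cM_0(\omega)$ is an $M$-Lipschitz graph. It consists of the endpoints of backward orbits with the prescribed growth. Extending or shortening such an orbit preserves the growth condition, which gives (b).

Finally, $\|y^T-y^\infty\|\le\cK\|y^T-y^\infty\|$ on $[-T,0]$. Along any sequence $T\to\infty$, the bounded function $m=\limsup\|y^T-y^\infty\|$ therefore satisfies $m\le\cK m$, by Fatou's lemma. So $m=0$, which proves (c).
\end{proof}

\begin{remark}
For $M=1$ this is the whole range. We use the example of \cite{DLS}: $\mathbb R^2$ with the $\ell^1$ norm, $A=\operatorname{diag}(\hat\lambda,\check\lambda)$ and $F(x)=L(x_1+x_2)(-1,1)$. If $0<\hat\lambda-\check\lambda<4L$, then $A+F$ has non-real eigenvalues. The difference of two distinct solutions then becomes vertical at some time, so no graph is invariant as in (b). In \cite{DLS} the strict inequality is said to be necessary for this example, but at equality the example keeps one invariant line.
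\end{remark}

\section{Sign changes under random linear equations}\label{s4}

From now on $H=L^2(0,\pi)$, $n\ge2$ and $2n+1\ge4L$. Then Theorem \ref{critical} applies to \eqref{ref}, with $M=1$ and $|\eta|\le2n^2$. The sets
\[
\Sigma_t=\{y(t;p):p\in H_n\}=e^{-\nu B(t)}\cM_0(\theta_t\omega),\qquad t\le0,
\]
contain $0$ and are mapped onto each other by \eqref{ref}.

Let $K_n$ be the set of $v\in H$ with at most $n-1$ sign changes. That is, $(0,\pi)$ can be cut into at most $n$ intervals, on each of which $v\ge0$ or $v\le0$ almost everywhere. The next three lemmas are proved in the Appendix.

\begin{lemma}\label{cone}
The set $K_n$ is closed and contains $H_n$. For all $v\in H$,
\[
\|v\|_{-2n}\le C\big(\|Pv\|+\dist(v,K_n)\big).
\]
\end{lemma}

The difference $w$ of two solutions of \eqref{conj} satisfies
\begin{equation}\label{diff}
dw=(Aw+aw)\,dt+[bw]R\,dW,\qquad |a|,|b|\le L .
\end{equation}
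The predictable fields $a(t,x)$ and $b(t,x)$ are the difference quotients of the coefficients, set equal to $0$ where $w=0$.

\begin{lemma}\label{prop}
For any such $a,b$ there are random Hilbert--Schmidt operators $U(t,s)$, $s<t$, such that every solution of \eqref{diff} satisfies $w(t)=U(t,s)w(s)$ almost surely. For $q\ge2$ they have the following properties, also conditionally on $\cG_s$.
\begin{itemize}
\item[(i)] $\|U(t,s)-S(t-s)\|_{L^q(\cL_2)}\le C_0e^{C_0q^2(t-s)}$ for $t-s\le1$.
\item[(ii)] $\|U(t,s)\|_{L^q(\cL)}\le e^{C_1q^2(t-s+1)}$ for all $t>s$.
\item[(iii)] The $q$-th moment of $\|U(s+1,s)\|_{H^{-1/4}\to H}$ is bounded in terms of $q$ and $L$.
\item[(iv)] Almost surely, $U(t,s)$ and its adjoint map $K_n$ into itself.
\end{itemize}
\end{lemma}

\begin{lemma}\label{remez}
Every $y\in\Sigma_t-\Sigma_t$ belongs to $K_n$ and satisfies
\[
\operatorname{meas}\{x:|y(x)|<\delta^{n^2}\|y\|\}\le C\delta\qquad\text{for all }\delta>0 .
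\]
\end{lemma}

We write $s_1(V)\ge s_2(V)\ge\cdots$ for the singular values of a compact operator $V$, so that $\|\wedge^kV\|=s_1\cdots s_k$. Put $N=8n^2+4$. The following deterministic lemma turns a bound on $s_{n+1}$ into attraction towards $K_n$.

\begin{lemma}\label{one}
Let $V$ be a compact operator such that $V$ and $V^*$ preserve $K_n$, and let $s_{n+1}(V)\le\mu$, where $\mu>0$. Let $E$ be spanned by the eigenvectors of $V^*V$ with eigenvalues larger than $\mu^2$. Suppose that $0<\tau\le1$ and $\|\varphi\|_{-1/4}\ge\tau\|\varphi\|$ for all $\varphi\in E$. Then
\[
\dist(V(y+r),K_n)\le C\mu\tau^{-N}\|r\|\qquad\text{for } y\in\Sigma_t-\Sigma_t,\ r\in H .
\]
\end{lemma}

\begin{proof}
Let $k=\dim E\le n$, and let $\Pi$ be the orthogonal projection onto $E$. Note that $\|Vv\|\le\mu\|v\|$ for $v\perp E$.

We first show that $E\subset K_n$. The indicators of the dyadic subintervals of a sufficiently fine generation project onto a spanning set of $E$. So $k$ of them span a space $E_0\subset K_n$ on which $\Pi$ is a bijection onto $E$. Given $\varphi\in E$, choose $v_m\in E_0$ with $(V^*V)^m\Pi v_m=\varphi$. Then $(V^*V)^mv_m$ lies in $K_n$ and equals $\varphi+O((\mu/s_k)^{2m})$. Since $K_n$ is closed, $\varphi\in K_n$.

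By interpolation, $\|\varphi\|_{L^1}\ge c\|\varphi\|_{-1}\ge c\tau^4\|\varphi\|$ on $E$. Put $D=\{|y|\ge\delta^{n^2}\|y\|\}$, where $\delta$ is a small constant multiple of $\tau^8$. Lemma \ref{remez} and the Cauchy--Schwarz inequality give $\|\varphi\|_{L^1(D)}\ge\frac c2\tau^4\|\varphi\|$ on $E$. By the Hahn--Banach theorem there is a function $\rho$, vanishing outside $D$, with
\[
r-\rho\perp E,\qquad \|\rho\|_{L^\infty}\le C\tau^{-4}\|r\| .
\]

If $\|\rho\|_{L^\infty}\le\delta^{n^2}\|y\|$, then $|\rho|\le|y|$, so $y+\rho\in K_n$. Hence $V(y+\rho)\in K_n$, and this point is within $\mu\|r-\rho\|$ of $V(y+r)$.

Otherwise $\|y+r\|\le C\tau^{-N}\|r\|$. Then we use the point $V\Pi(y+r)\in K_n$, which is within $\mu\|y+r\|$ of $V(y+r)$.
\end{proof}

\section{Contraction towards the cone}\label{s5}

For $T\ge1$, call the path $B$ \emph{$T$-tame} if $|\nu B(t)|\le\max(T,|t|/2)$ for all $t\le0$. Such a path is $T'$-tame for all $T'\ge T$, and it satisfies $|\nu B|\le T$ on $[-T-1,0]$. The probability that $B$ is not $T$-tame is at most $Ce^{-cT}$. Put
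\[
\beta=L+2,\qquad \ell=\lfloor n^2/100\rfloor .
\]

\begin{lemma}\label{z}
Let $B$ be $T$-tame and $-T-1\le s\le t\le0$. Let $u$ and $\bar u$ solve \eqref{conj} and \eqref{ref} with the same value at time $s$. Then for every $q\ge2$,
\[
\PP\big(\|u(t)-\bar u(t)\|_{1/4}>e^{\beta T}\big)\le C_qe^{-qT}.
\]
\end{lemma}

\begin{proof}
The difference $z=u-\bar u$ satisfies
\[
z(t)=\int_s^tS(t-r)\big(F(r,u)-F(r,\bar u)\big)\,dr+\zeta(t),
\]
where $\zeta$ collects the convolutions of the two remaining terms of \eqref{conj}. Their coefficients are bounded by $Ce^T$. So \eqref{hs} and Burkholder's inequality give $\|\zeta(t)\|_{L^q(H^{1/4})}\le C_qe^T$. Gronwall's lemma gives $\|z(t)\|_{L^q(H)}\le C_qe^{(L+1)T}$. Since $\|S(t)\|_{H\to H^{1/4}}$ is integrable on $(0,\infty)$, the same bound holds in $H^{1/4}$. Now apply Markov's inequality.
\end{proof}

\begin{theorem}\label{two}
For every $\kappa\ge1$ there is $n_1(\kappa,L)$ with the following property. Let $n\ge n_1$, let $T$ be sufficiently large, and let $B$ be $T$-tame. Then for any two solutions $u_1,u_2$ of \eqref{conj} on $[-T,0]$, the implication
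\[
\max_i\dist(u_i(-T),\Sigma_{-T})\le e^{\beta T}\quad\Longrightarrow\quad
\dist(u_1(0)-u_2(0),K_n)\le e^{-\ell T/3}
\]
holds outside an event of probability at most $Ce^{-\kappa n^3T}$.
\end{theorem}

\begin{proof}
Let $U$ be the propagator for $w=u_1-u_2$. Put
\[
V_j=U(0,-T+j),\qquad U_j=U(-T+j+1,-T+j),
\]
so that $V_j=V_{j+1}U_j$. Let $q=300\kappa n$ and $\mu=e^{-\ell T/2}$. For large $n$ we have $q\ell/2\ge\kappa n^3$, while $q^2/\ell$ stays bounded as $n\to\infty$.

\emph{Step 1: volumes.} Since $10^{-1/2}<e^{-1}$, Lemma \ref{prop}(i) gives, for $n\ge n_1$ and conditionally on $\cG_s$,
\[
\|U(s+1/\ell,s)\|_{L^q(\cL_2)}\le\ell^{1/4}+C_0e^{C_0q^2/\ell}\le e^{-1}\sqrt n .
\]
The quantity $\|\wedge^{n+1}V\|^{1/(n+1)}$ is submultiplicative and dominates $s_{n+1}(V)$. It is at most $\|V\|$ and, by the inequality of the means, at most $\|V\|_{\cL_2}/\sqrt n$. Cut $[-T+j,0]$ into intervals of length $1/\ell$ and one shorter interval. Successive conditioning gives $\E s_{n+1}(V_j)^q\le Ce^{-q\ell(T-j)}$. Hence, for fixed $j$,
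\[
\PP(s_{n+1}(V_j)>\mu)\le Ce^{q\ell j}e^{-\kappa n^3T}.
\]

\emph{Step 2: a good event.} Put $\Lambda=C_1q^2+\ell$. Choose an integer $J$ and $\eps>0$, independent of $T$, such that $n(\Lambda+\ell)/J+n\eps\le1/N$. Outside an event of probability $Ce^{-\kappa n^3T}$ we have, for all $0\le j\le J$,
\[
s_{n+1}(V_j)\le\mu,\qquad \|V_J\|\le e^{\Lambda T},\qquad \|U_j\|_{H^{-1/4}\to H}\le e^{\eps T}.
\]
The second bound follows from Lemma \ref{prop}(ii). The third follows from Lemma \ref{prop}(iii) with a sufficiently high moment. By Lemma \ref{z}, again with a high moment, we may also assume that $\|u_i-\bar u_i\|\le e^{\beta T}$ at the times $-T+j$. Here $\bar u_i$ solves \eqref{ref} with $\bar u_i(-T)=u_i(-T)$.

Equation \eqref{ref} preserves the sets $\Sigma_t$ and expands distances by at most $e^{LJ}$ in time $J$. So the premise of the implication gives
\begin{equation}\label{dec}
w(-T+j)=y_j+r_j,\qquad y_j\in\Sigma_{-T+j}-\Sigma_{-T+j},\qquad\|r_j\|\le Ce^{\beta T}.
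\end{equation}

\emph{Step 3: a good time.} Put $D_j=\max_{0\le k\le n}\mu^{-k}\|\wedge^kV_j\|$. Then $D_0\ge1$ and $D_J\le e^{n(\Lambda+\ell)T}$. Hence some $j<J$ satisfies
\[
D_{j+1}/D_j\le e^{n(\Lambda+\ell)T/J}.
\]
Let $E$ be the space of Lemma \ref{one} for $V=V_j$, and let $k$ be its dimension. Complete a unit vector $\varphi_1\in E$ to an orthonormal basis of $E$. Then
\[
D_j=\mu^{-k}\|V_j\varphi_1\wedge\dots\wedge V_j\varphi_k\|
\le D_{j+1}\prod_{i\le k}\|U_j\varphi_i\|\le D_{j+1}e^{n\eps T}\|\varphi_1\|_{-1/4}.
\]
So Lemma \ref{one} applies with $\tau=e^{-T/N}$. That lemma is deterministic, so it does not matter that $j$ is random. With \eqref{dec} we obtain
\[
\dist(w(0),K_n)\le Ce^{(\beta+1-\ell/2)T}.
\]
This is at most $e^{-\ell T/3}$ if $\ell>6(\beta+2)$ and $T$ is large.
\end{proof}

\section{Random invariant manifolds}\label{s6}

\begin{theorem}\label{main}
For every $L$ there is $n_0(L)$ with the following property. For $n\ge n_0$, equation \eqref{spde} has an invariant manifold $\cM(\omega)=\{p+\gamma(\omega,p):p\in H_n\}$ such that:
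\begin{itemize}
\item[(a)] Differences of points of $\cM(\omega)$ lie in $K_n$. The map $\gamma(\omega,\cdot)$ is Lipschitz into $H^{-2n}$ with a deterministic constant, and locally H\"older into $L^2(0,\pi)$ with exponent $1/(16n+1)$.
\item[(b)] Put $\lambda=n/5000$. For every solution of \eqref{spde} with $\cF_0$-measurable initial value and every $t\ge0$,
\[
\PP\Big(\|u(0)\|\le e^t,\ \|(I-P)u(t)-\gamma(\theta_t\omega,Pu(t))\|>Ce^{-\lambda t}\Big)\le Ce^{-ct}.
\]
\end{itemize}
If $g=0$ and $f(\cdot,0)=0$, then $\cM=\cM_0$.
\end{theorem}

\begin{proof}
In Steps 1--3 we work with \eqref{conj}. The real number $T$ is large and $B$ is $T$-tame.

\emph{Step 1: the graph transform.} Let $X_T(p)$ be the value at time $0$ of the solution of \eqref{conj} that starts from $y(-T;p)$ at time $-T$. Write $X_T(p)=y(0;p)+z_T(p)$. By Theorem \ref{critical}(a) and Lemma \ref{prop}(ii),
\[
\|X_T(p)-X_T(p')\|_{L^{4n}(H^{1/4})}\le Ce^{C_2n^2T}\|p-p'\|,\qquad C_2=16C_1+2 .
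\]
Here we passed from $H$ to $H^{1/4}$ by using the mild formula on $[-1,0]$ and \eqref{hs}. In the same way, $p\mapsto y(0;p)$ is $C$-Lipschitz into $H^{1/4}$.

By Kolmogorov's continuity theorem, $X_T$ has a continuous version whose $\frac12$-H\"older seminorm on any unit ball has $L^{4n}$ norm at most $Ce^{C_2n^2T}$. Let $\Gamma_T=X_T(H_n)$. By Lemmas \ref{prop}(iv) and \ref{remez}, almost surely $X_T(p)-X_T(p')\in K_n$ for all rational $p,p'$. By continuity this holds for all $p,p'$. So Lemma \ref{cone} shows that $P$ is injective on $\Gamma_T$. Its inverse $\Phi_T:P\Gamma_T\to\Gamma_T$ is $C$-Lipschitz into $H^{-2n}$.

Let $Z_T$ be the closed ball of radius $e^{(\beta+2)T}$ in $H_n$. Let $\cN_T\subset Z_T$ be a deterministic net of mesh $e^{-2(C_2+2)n^2T}$. For $n^2\ge\beta+2$ we can choose it with
\[
|\cN_T|\le Ce^{C_3n^3T},\qquad C_3=2C_2+5 .
\]
Apply Markov's inequality on each of $Ce^{n(\beta+2)T}$ overlapping unit balls that cover $Z_T$, and Lemma \ref{z} at each point of $\cN_T$. We find that, outside an event of probability $Ce^{-T}$, all these H\"older seminorms are at most $e^{(C_2+1)n^2T}$, and $\|z_T\|_{1/4}\le e^{\beta T}$ on $\cN_T$. Then every point of $X_T(Z_T)$ is within $e^{-n^2T}$ of $X_T(\cN_T)$ in $H^{1/4}$. It follows that $\|z_T\|_{1/4}\le2e^{\beta T}$ on all of $Z_T$.

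For $\|p\|\le e^{(\beta+1)T}$, the map $p'\mapsto p-Pz_T(p')$ therefore sends $Z_T$ into itself. By Brouwer's theorem it has a fixed point $p'$, and then $PX_T(p')=p$. Thus, outside an event of probability $Ce^{-T}$, the map $\Phi_T$ is defined for all $\|p\|\le e^{(\beta+1)T}$, and
\begin{equation}\label{net}
\|\Phi_T(p)\|_{1/4}\le Ce^{(\beta+2)T},\qquad \dist(\Phi_T(p),X_T(\cN_T))\le e^{-n^2T}.
\end{equation}
Where it is defined, $\Phi_T(p)$ is $\cF_0$-measurable. Indeed, it is the $H^{-2n}$-limit of $X_T(p_k)$, where $p_k$ is the first rational point with $\|PX_T(p_k)-p\|<1/k$.

\emph{Step 2: convergence.} We have $\|d\|_{1/8}\le\|d\|_{-2n}^{\vartheta}\|d\|_{1/4}^{1-\vartheta}$ with $\vartheta=1/(16n+2)$. Also $\vartheta\ell/3\sim n/4800$ as $n\to\infty$. So for large $n$ and $T$, Lemma \ref{cone} gives
\begin{equation}\label{int}
\left.\begin{array}{l}Pd=0,\quad\|d\|_{1/4}\le Ce^{(\beta+2)T},\\[2pt]
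\dist(d,K_n)\le3e^{-\ell T/3}\end{array}\right\}
\quad\Longrightarrow\quad\|d\|_{1/8}\le e^{-\lambda T}.
\end{equation}
We now fix $\kappa=2C_3+1$. We choose $n_0\ge n_1(\kappa,L)$ so large that the preceding requirements on $n$ hold. This choice depends only on $L$.

Let $T\le T'\le T+1$. By Lemma \ref{z}, outside an event of probability $Ce^{-T}$, all the solutions defining $X_{T'}(\cN_{T'})$ are within $e^{\beta T}$ of $\Sigma_{-T}$ at time $-T$. Apply Theorem \ref{two} to each of the at most $Ce^{2C_3n^3T}$ pairs in $\cN_{T'}\times\cN_T$. Outside a further event of probability $Ce^{-T}$, every element of $X_{T'}(\cN_{T'})-X_T(\cN_T)$ is within $e^{-\ell T/3}$ of $K_n$. By \eqref{net}, we may then apply \eqref{int} to $d=\Phi_{T'}(p)-\Phi_T(p)$, simultaneously for all $\|p\|\le e^{(\beta+1)T}$.

Almost every path $B$ is $T$-tame for all large $T$. So by the Borel--Cantelli lemma, almost surely $\Phi_T$ converges along the integers to a map $\Phi$, locally uniformly in $H^{1/8}$. Summing the estimates, we get for real $T$ that
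\begin{equation}\label{rate}
\sup_{\|p\|\le e^{(\beta+1)T}}\|\Phi_T(p)-\Phi(p)\|_{1/8}\le Ce^{-\lambda T}
\end{equation}
outside an event of probability $Ce^{-T}$.

Put $\gamma(\omega,p)=\Phi(p)-p$, and $\gamma=0$ on the exceptional null set. Differences of values of $\Phi$ lie in the closed set $K_n$, so $\Phi$ is $C$-Lipschitz into $H^{-2n}$. It is also locally bounded in $H^{1/8}$. Interpolation gives (a). If $g=0$ and $f(\cdot,0)=0$, then $\Gamma_T=\cM_0$ for all $T$, which proves the last assertion of the theorem.

\emph{Step 3: attraction.} Consider a solution of \eqref{spde} whose initial value at time $-T$ has norm at most $e^T$. The corresponding solution $u$ of \eqref{conj} satisfies
\[
\dist(u(-T),\Sigma_{-T})\le\|u(-T)\|\le e^{2T}\le e^{\beta T}.
\]
The solution $\bar u$ of \eqref{ref} with the same initial value has $\|\bar u(0)\|_{1/4}\le Ce^{(L+2)T}$. By Lemma \ref{z}, $\|u(0)\|_{1/4}\le e^{(\beta+1)T}$ outside an event of probability $Ce^{-T}$.

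Apply Theorem \ref{two} to $u$ and each solution defining $X_T(\cN_T)$. Then \eqref{net} and \eqref{int} give $\|u(0)-\Phi_T(Pu(0))\|\le e^{-\lambda T}$, again outside an event of probability $Ce^{-T}$. Now use \eqref{rate}, add the probability that $B$ is not $T$-tame, and shift time by $T$. This proves (b).

\emph{Step 4: invariance.} By stationarity it suffices to consider a solution $u$ of \eqref{spde} on $[-r,0]$ whose initial value $\xi\in\cM(\theta_{-r}\omega)$ is $\cF_{-r}$-measurable. Apply the construction to $\theta_{-r}\omega$. For each integer $T$, the rational parameters give solutions $u_{T,k}$ of \eqref{spde}, $k\in\mathbb N$, whose values at time $-r$ are dense in $\Gamma_T(\theta_{-r}\omega)$. They start at time $-r-T$ from $\sigma(B)$-measurable points of $\cM_0(\theta_{-r-T}\omega)$. Conditionally on $B$ these points are deterministic. Hence $u_{T,k}(0)\in\Gamma_{T+r}(\omega)$ almost surely.

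By Step 2 we can choose $\cF_{-r}$-measurable indices $k(T)$ such that $u_{T,k(T)}(-r)\to\xi$ almost surely. The processes $u_{T,k(T)}$ solve \eqref{spde} on $[-r,0]$. So Lemma \ref{prop}(ii) shows that $v_T=u_{T,k(T)}(0)$ tends to $u(0)$ in probability. Since $v_T=\Phi_{T+r}(Pv_T)$, estimate \eqref{rate} and the continuity of $\Phi$ give $u(0)=\Phi(Pu(0))$ almost surely.
\end{proof}

The proof uses the fact that the noise acts pointwise. The next theorem shows that this cannot be replaced by a large gap or by smallness of the noise.

\begin{theorem}\label{counter}
For every $\eps>0$ there is a smooth map $G:H\to H$ with $G(0)=0$, and with $G$, $DG$, $D^2G$ bounded by $\eps$, such that
\[
du=u_{xx}\,dt+G(u)\circ dB
\]
has no invariant manifold over $H_n$ for any $n\ge2$.
\end{theorem}

\begin{proof}
Write $u_k=\langle u,e_k\rangle$. Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. For small $\delta>0$ put
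\[
G(u)=\delta\sum_{n\ge2}\chi(u_1-4n)\,\frac{u_ne_{n+1}-u_{n+1}e_n}{(1+u_n^2+u_{n+1}^2)^{1/2}} .
\]
The terms have disjoint supports, so $G$ has the stated bounds.

Suppose that the graph of $\gamma$ is invariant over $H_n$. Put $t=\log\frac{4n+1}{4n-1}$. For $x\ge1$, start a solution at the point of the graph above $(4n+1)e_1+xe_n$. On $[0,t]$ we have $u_1(s)=(4n+1)e^{-s}$, so only the $n$-th term of $G$ acts, and it acts with $\chi=1$. The coordinates $u_k$ with $1<k<n$ remain zero.

The pair $(u_n,u_{n+1})$ solves a planar equation whose coefficients are smooth with bounded derivatives. This equation generates a flow of homeomorphisms fixing $0$ \cite{Kun}. In polar coordinates, with $h(r)=(1+r^2)^{-1/2}$, it reads
\begin{align*}
dr&=-r\big(n^2\cos^2\psi+(n+1)^2\sin^2\psi\big)\,ds,\\
d\psi&=-(2n+1)\sin\psi\cos\psi\,ds+\delta h(r)\,dB .
\end{align*}
We take $|\psi_0(x)|<\pi/2$. Then $\psi_t(x)$ is continuous in $x$, and
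\[
|\psi_t(x)-\delta I_x|\le C,\qquad I_x=\int_0^th(r_s(x))\,dB_s .
\]

Since $r_s(x)\ge xe^{-(n+1)^2t}$, we have $I_x\to0$ in probability as $x\to\infty$. On the other hand, $I_1$ has quadratic variation at least $v=th(r_0(1))^2>0$. The exponential martingale gives $\E(e^{aI_1}\mid\cF_0)\ge e^{a^2v/2}$ for all $a$, so $I_1$ is not essentially bounded above. Hence for some large $x$, we have $\psi_t(1)-\psi_t(x)>2\pi$ with positive probability.

On that event the image curve meets both halves of the axis $u_n=0$. So it contains two points with the same projection to $H_n$ and different coordinates $u_{n+1}$. But invariance for rational $x$, together with continuity, gives $u_{n+1}(t)=\langle\gamma(\theta_t\omega,Pu(t)),e_{n+1}\rangle$ along the whole curve, almost surely. This is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{main} has the following limits. In the $L^2$ norm we obtain H\"older continuity of $\gamma$, not Lipschitz continuity. Invariance holds almost surely for each solution and each time, as in Definition \ref{def}; we do not construct a cocycle. The boundedness of $g$ is used in Lemma \ref{z}, and we do not know whether it can be weakened to linear growth.
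\end{remark}

\appendix
\section{Proofs of Lemmas \ref{cone}, \ref{prop} and \ref{remez}}

We use two classical facts.
\begin{itemize}
\item The Dirichlet heat kernel $p_t$ is totally positive: $\det p_t(x_i,x'_j)\ge0$ for increasing tuples $x,x'$ \cite{KM}. Consequently $S(t)$ does not increase the number of sign changes of an integrable function \cite[Chapter 5]{Kar}.
\item Markov's inequality states that $\sup_{[-1,1]}|Q'|\le d^2\sup_{[-1,1]}|Q|$ for polynomials $Q$ of degree $d$.
\end{itemize}
Write $\sin kx=\sin x\,Q_k(\cos x)$, where $Q_k$ has degree $k-1$ and $|Q_k|\le k$ on $[-1,1]$. By Markov's inequality, the divided differences of order $i$ of $Q_k$ on $[-1,1]$ are bounded by $k^{2i+1}$.

\medskip\noindent\textbf{Proof of Lemma \ref{cone}.}
To see that $K_n$ is closed, pass to a subsequence along which the cut points and signs converge. The representation of $\sin kx$ shows that $H_n\subset K_n$.

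Let $v\in K_n$ alternate in sign at $x_1,\dots,x_m$, where $m\le n-1$. Put $\varphi_i(x)=\sin x\prod_{j\le i}(\cos x-\cos x_j)$ for $0\le i\le m$. These functions lie in a fixed bounded subset of $H_n$, so $|\langle v,\varphi_i\rangle|\le C\|Pv\|$. The product $v\varphi_m$ has constant sign, so also $\|v\varphi_m\|_{L^1}\le C\|Pv\|$. Newton's interpolation formula gives
\[
\sin kx=\sum_{i<m}c_i\varphi_i(x)+c_m(x)\varphi_m(x),\qquad |c_i|\le k^{2n-1}\quad(0\le i\le m).
\]
Hence $|\langle v,e_k\rangle|\le Ck^{2n-1}\|Pv\|$, and so $\|v\|_{-2n}\le C\|Pv\|$. The general case follows by the triangle inequality. \hfill$\square$

\medskip\noindent\textbf{Proof of Lemma \ref{prop}.}
We need a form of Burkholder's inequality in which $q$ multiplies only the operator norm. For a Hilbert space valued integral $I_t=\int_0^t\Theta\,dW$, It\^o's formula and H\"older's inequality give, after localization,
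\[
\frac d{dt}\E\|I_t\|^q\le\frac q2\big(\E\|I_t\|^q\big)^{1-2/q}
\big(\|\Theta_t\|^2_{L^q(\cL_2)}+(q-2)\|\Theta_t\|^2_{L^q(\cL)}\big).
\]
Therefore
\begin{equation}\label{bdg}
\|I_t\|_{L^q}^2\le\int_0^t\big(\|\Theta_r\|^2_{L^q(\cL_2)}+q\|\Theta_r\|^2_{L^q(\cL)}\big)\,dr .
\end{equation}

Take $s=0$ and write $U_t=U(t,0)$. We solve
\begin{gather*}
U_t=S(t)+\int_0^tS(t-r)[a]U_r\,dr+\int_0^t\Theta_r\,dW,\\
\Theta_r\xi=S(t-r)[b\,R\xi]U_r,
\end{gather*}
in the Hilbert space $\mathcal X=\cL_2(H^{-\alpha},H)$, for $\alpha=0$ and $\alpha=1/4$. By \eqref{hs},
\[
\|S(t)\|_{\mathcal X}^2\le Ct^{-1/2-\alpha},\qquad
\|\Theta_r\|_{\cL_2(H,\mathcal X)}^2\le L^2(t-r)^{-1/2}\|U_r\|^2_{\mathcal X}.
\]
So Picard iteration with an exponential weight gives a solution with $\|U_t\|^2_{L^q(\mathcal X)}\le C_qt^{-1/2-\alpha}$ on bounded intervals. This proves (iii). Uniqueness for \eqref{diff} gives $w(t)=U(t,s)w(s)$, as well as $U(t,r)U(r,s)=U(t,s)$ almost surely. All estimates remain valid conditionally on $\cG_s$, because the increments of $W$ after $s$ are independent of $\cG_s$.

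For (i) let $\alpha=0$. By \eqref{hs} we also have
\[
\|\Theta_r\|^2_{\cL(H,\mathcal X)}\le L^2(t-r)^{-1/2}\|U_r\|^2_{\cL},
\]
and $\|S(t-r)[a]U_r\|_{\cL_2}^2$ obeys the same bound. Put $m(t)=\|U_t-S(t)\|^2_{L^q(\cL_2)}$. It is bounded on $(0,1]$ by the estimates above. Furthermore,
\[
\|U_r\|^2_{L^q(\cL)}\le2+2m(r),\qquad \|U_r\|^2_{L^q(\cL_2)}\le2r^{-1/2}+2m(r).
\]
So \eqref{bdg} gives, for $t\le1$ and with $C'$ depending only on $L$,
\[
m(t)\le C'\int_0^t(t-r)^{-1/2}\big(r^{-1/2}+q+q\,m(r)\big)\,dr .
\]
Let $\Lambda=4\pi C'^2q^2$. Then $Y=\sup_{t\le1}e^{-\Lambda t}m(t)$ satisfies $Y\le C'\pi+1+Y/2$. This proves (i). Part (ii) follows by composing steps of length at most $1$.

Property (iv) is preserved under limits in operator norm, because $K_n$ is closed. We approximate twice, in $L^2(\Omega;\cL_2)$.

First replace $R$ by $R_k=P_kRP_k$, where $P_k$ projects onto $H_k$. The mean square error satisfies
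\[
e(t)\le\delta_k(t)+C\int_0^t(t-r)^{-1/2}e(r)\,dr .
\]
Here $\delta_k$ is uniformly bounded, and it tends to zero pointwise since $R_k^*\to R^*$ strongly. So the error tends to zero. We may therefore assume that the noise term is a finite sum $\sum_ib_iw\,dW_i$ with bounded $b_i$.

Next fix a grid of step $h$ that contains the final time, and let $\lceil\cdot\rceil$ denote rounding up to the grid. In each step, first apply $S(h)$, and then solve $dw=aw\,dr+\sum b_iw\,dW_i$ at each point $x$. The second operation is multiplication by a stochastic exponential, which is a positive function in $L^2(0,\pi)$. Since $S(h)$ maps $L^2$ to $L^\infty$ and $L^1$ to $L^2$, each step and its adjoint are bounded and preserve $K_n$. The resulting operators satisfy
\[
U^h_t=S(\lceil t\rceil)+\int_0^tS(\lceil t\rceil-\lceil r\rceil)\Big([a]U^h_r\,dr+\sum_i[b_i]U^h_r\,dW_i\Big).
\]
Thus $e(t)=\E\|U^h_t-U_t\|_{\cL_2}^2$ satisfies $e(t)\le\delta_h(t)+C\int_0^te$. Here $\delta_h(t)\le Ct^{-1/2}$, and $\delta_h(t)\to0$ by strong continuity of $S$ and dominated convergence. Gronwall's lemma gives $e(t)\to0$, which proves (iv). \hfill$\square$

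\medskip\noindent\textbf{Proof of Lemma \ref{remez}.}
Both assertions are invariant under scaling. They also pass to limits in $H$, the second by Fatou's lemma. By Theorem \ref{critical}(c) it therefore suffices to prove them uniformly for $y\in U(T,0)H_n$ and large $T$. Here $U$ is the propagator of \eqref{diff} with $b=0$ and a deterministic $a$. Lemma \ref{prop}(iv) gives $y\in K_n$.

Identify $\wedge^nH$ with $L^2(\Delta)$, where $\Delta=\{0<x_1<\dots<x_n<\pi\}$. For a set $I$ of $n$ indices put $h_I=\det(e_k(x_j))_{k\in I}$. For $I=\{1,\dots,n\}$, Vandermonde's formula gives, after a choice of sign,
\[
h_*(x)=c\prod_j\sin x_j\prod_{i<j}(\cos x_i-\cos x_j)>0 .
\]
Taking divided differences in the determinant gives $|h_I|\le C(\max I)^{n^2}h_*$. The kernel of $\wedge^nS(t)$ is
\[
\sum_I\exp\Big(-t\sum_{k\in I}k^2\Big)h_I(x)h_I(x').
\]
So for some $t_0=t_0(n)$, the kernel of $\wedge^nS(t_0)$ lies between two positive multiples of $h_*(x)h_*(x')$.

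In the splitting scheme above, the multipliers now lie between $e^{-Lh}$ and $e^{Lh}$. Since $\wedge^nS(h)$ has a nonnegative kernel, we obtain, on nonnegative functions,
\[
e^{-nL(t-s)}\wedge^nS(t-s)\le\wedge^nU(t,s)\le e^{nL(t-s)}\wedge^nS(t-s).
\]
Apply this first on $[0,T-t_0]$ and then on $[T-t_0,T]$. It shows that the continuous function $\Psi=\det\big((U(T,0)e_k)(x_j)\big)_{k,j\le n}$ satisfies
\[
c\,m\,h_*\le|\Psi|\le C\,m\,h_*\quad\text{on }\Delta,
\]
for some $m>0$, with $c,C$ depending only on $n$ and $L$.

Suppose that $\{|y|<\delta^{n^2}\|y\|\}$ has measure larger than $2n\rho$. Then it contains points $x_1<\dots<x_n$ at distance at least $\rho$ from each other and from $0$ and $\pi$. For these points $h_*(x_1,\dots,x_n)\ge c\rho^{n^2}$. Since $y$ is a linear combination of the functions $U(T,0)e_k$, Cramer's rule gives
\[
\|y\|_{L^\infty}\le\frac{\sup|\Psi|}{|\Psi(x_1,\dots,x_n)|}\sum_j|y(x_j)|\le C\rho^{-n^2}\delta^{n^2}\|y\| .
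\]
Hence $\rho\le C\delta$, which proves the lemma. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BF} A.~Bensoussan and F.~Flandoli. Stochastic inertial manifold. \emph{Stochastics Stochastics Rep.} 53:13--39, 1995.
\bibitem{BCU} C.-E.~Br\'ehier, D.~Cohen and J.~Ulander. Positivity-preserving schemes for some nonlinear stochastic PDEs. arXiv:2304.11064.
\bibitem{Bru} P.~Brunovsk\'y. The attractor of the scalar reaction diffusion equation is a smooth graph. \emph{J. Dynam. Differential Equations} 2:293--323, 1990.
\bibitem{CCH} M.~Chen, X.-Y.~Chen and J.~K.~Hale. Structural stability for time-periodic one-dimensional parabolic equations. \emph{J. Differential Equations} 96:355--418, 1992.
\bibitem{CLM} S.-N.~Chow, K.~Lu and J.~Mallet-Paret. Floquet bundles for scalar parabolic equations. \emph{Arch. Rational Mech. Anal.} 129:245--304, 1995.
\bibitem{CFT} P.~Constantin, C.~Foias and R.~Temam. Attractors representing turbulent flows. \emph{Mem. Amer. Math. Soc.} 53(314), 1985.
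\bibitem{CKO} R.~Czaja, P.~Kalita and A.~N.~Oliveira-Sousa. $C^1$ invariant, stable and inertial manifolds for non-autonomous dynamical systems. arXiv:2508.00165.
\bibitem{DD} G.~Da Prato and A.~Debussche. Construction of stochastic inertial manifolds using backward integration. \emph{Stochastics Stochastics Rep.} 59:305--324, 1996.
\bibitem{DZ} G.~Da Prato and J.~Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, 1992.
\bibitem{DLS} J.~Duan, K.~Lu and B.~Schmalfu{\ss}. Invariant manifolds for stochastic partial differential equations. \emph{Ann. Probab.} 31:2109--2135, 2003.
\bibitem{DLS2} J.~Duan, K.~Lu and B.~Schmalfu{\ss}. Smooth stable and unstable manifolds for stochastic evolutionary equations. \emph{J. Dynam. Differential Equations} 16:949--972, 2004.
\bibitem{EW} S.~Esquivel and H.~Weber. A stochastic flow for the stochastic Allen--Cahn equation with multiplicative noise. arXiv:2608.23540.
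\bibitem{Gha} M.~Ghani Varzaneh. Invariant manifolds and stability for singular SPDEs. arXiv:2609.33771.
\bibitem{GR} M.~Ghani Varzaneh and S.~Riedel. An integrable bound for rough stochastic partial differential equations with applications to invariant manifolds and stability. arXiv:2307.01679.
\bibitem{Kar} S.~Karlin. \emph{Total Positivity}, Vol.~I. Stanford University Press, 1968.
\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9:1141--1164, 1959.
\bibitem{Kun} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.
\bibitem{LL} Y.~Latushkin and B.~Layton. The optimal gap condition for invariant manifolds. \emph{Discrete Contin. Dynam. Systems} 5:233--268, 1999.
\bibitem{LZH} Z.~Li, C.~Zeng and J.~Huang. Mean-square invariant manifolds for ill-posed stochastic evolution equations driven by nonlinear noise. arXiv:2111.01043.
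\bibitem{LW} C.~H.~Lun and J.~Warren. Continuity and strict positivity of the multi-layer extension of the stochastic heat equation. arXiv:1506.09030.
\bibitem{Mik} M.~Miklav\v{c}i\v{c}. A sharp condition for existence of an inertial manifold. \emph{J. Dynam. Differential Equations} 3:437--456, 1991.
\bibitem{OW} N.~O'Connell and J.~Warren. A multi-layer extension of the stochastic heat equation. arXiv:1104.3509.
\bibitem{Rom} A.~V.~Romanov. Sharp estimates of the dimension of inertial manifolds for nonlinear parabolic equations. \emph{Izv. Math.} 43:31--47, 1994.
\bibitem{Wang} B.~Wang. Mean-square random invariant manifolds for stochastic differential equations. \emph{Discrete Contin. Dyn. Syst.} 41:1449--1468, 2021.
\end{thebibliography}

\end{document}
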